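\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\FF}{\mathbf F}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\gs}{\mathfrak g}
\newcommand{\ee}{\mathbf e}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Resolvent classes and the canonical sheaf of a tame cover}
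\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} Cassou-Nogu\`es and Taylor expressed twice the difference between the equivariant Euler characteristics of $\OO_X$ and of $\omega_{X/Y}$, or $\omega_{X/Y}^{1/2}$, by intersection numbers, for certain abelian covers of arithmetic surfaces. We give a formula for the difference itself, for every finite group and every tame cover of regular projective arithmetic schemes of any dimension. For surfaces we prove that the classes of $\OO_X$ and $\omega_{X/Y}$ always agree over a maximal order. Unlike those of number fields, they need not agree over $\Z[G]$: for a nilpotent group $G$ of order prime to $6$, they agree for all covers if and only if $G$ is cyclic of prime power order.

\section*{Introduction}

In a tame Galois extension of number fields with group $G$, the ring of integers and the codifferent have the same class in the locally free class group $\Cl(\Z[G])$. This is Taylor's self-duality theorem [T1], [T2]. Chase [Ch] gave a proof which works directly with the finite quotient of the two modules.

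For a tame $G$-cover $X\to Y$ of projective schemes over $\Z$, Chinburg [C] attached to each coherent $G$-sheaf $\F$ on $X$ an Euler characteristic $\chi^P(\F)\in\Cl(\Z[G])$. The two modules above become $\OO_X$ and the canonical sheaf $\omega_{X/Y}$. In [CT], Cassou-Nogu\`es and Taylor computed $2\chi^P(\OO_X)-2\chi^P(\F)$, for $\F=\omega_{X/Y}$ and $\F=\omega_{X/Y}^{1/2}$, in terms of resolvent divisors. They assume that $X$ and $Y$ are regular surfaces, that $G$ is abelian of odd order, and that there is no ramification over the primes dividing $|G|$. Put
$$\delta(X/Y)=\chi^P(\omega_{X/Y})-\chi^P(\OO_X).$$
They deduce that $2\delta(X/Y)$ lies in the kernel group $D(\Z[G])$ when $G$ is an $l$-group for a regular prime $l$, and that it vanishes when $G$ has prime order.

Their method comes from the work of Chinburg, Pappas and Taylor on abelian covers [CPT]. For non-abelian groups, Pappas [P] has since proved an Adams--Riemann--Roch formula. He also showed, under suitable hypotheses on a surface, that $\chi^P(\F)$ times certain powers of $2$ and $3$ depends only on the completions at the ramified primes.

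We first remove from the formula of [CT] the factor $2$ and all restrictions on the group, the dimension and the ramified primes. No normal crossings hypothesis is made, so the inertia groups may be non-abelian reflection groups. Resolvent divisors are replaced by a \emph{resolvent class}, built from the fake degrees of these groups.

We then determine how much of the self-duality theorem survives for surfaces. The class $\delta(X/Y)$ lies in $D(\Z[G])$ for every finite group $G$. For abelian $G$ it is an explicit sum of generalised Swan classes, and it vanishes when $G$ is cyclic of prime power order. For every other nilpotent group of order prime to $6$ we construct a cover with $\delta(X/Y)\ne0$.

Several of the ideas have earlier sources. The use of Brauer characters for sheaves supported on fibres comes from [C] and [CEPT1]; a remark in [CT] suggests that the techniques of [CEPT1] should reach non-abelian groups under certain assumptions. Fixed point formulas were applied to $\chi^P$ in [CEPT2]. Caputo and Vinatier [CV] used Gauss sums, Jacobi sums and cyclotomic units to treat the torsion modules of number fields. Our formula for $\delta(X/Y)$ is akin to the ramification class in the theory of de Rham Euler characteristics [C], [CEPT1], although we do not use that theory.

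The results are stated in Section 1. Section 2 collects facts on fixed points, and Section 3 constructs the resolvent classes. The general formula is proved in Section 4. Section 5 treats $\delta(X/Y)$, and Section 6 contains the examples.

\section{Notation and main results}

Let $G$ be a finite group. A \emph{regular tame $G$-cover} of relative dimension $d$ is a quotient map $\pi:X\to Y=X/G$ with the following properties: $X$ and $Y$ are regular, projective and flat over $\Z$, of pure relative dimension $d$; and the inertia group of each closed point has order prime to the residue characteristic. We do not require $X$ to be connected. A fixed point in characteristic zero would specialise to every characteristic, so $G$ acts freely outside the fibres over a finite set $\Sigma$ of primes. The map $\pi$ is flat of degree $|G|$.

Write $R=\sum_C(e_C-1)C$ for the ramification divisor, so that $\omega_{X/Y}=\OO_X(R)$. Throughout, $\F=\OO_X(D)$, where $D=\sum_Cd_CC$ is any $G$-invariant divisor supported on $R$. This includes $\omega_{X/Y}$, and also $\omega^{1/2}_{X/Y}$ when all the $e_C$ are odd.

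For each prime $p$ fix an embedding $\overline\Q\subset\overline\Q_p$, with valuation $v_p(p)=1$. Let $R_G$ be the group of virtual characters. Given $f\in\Hom_{G_{\Q_p}}(R_G,\overline\Q_p^\times)$, let $t_p(f)\in\Cl(\Z[G])$ be the class represented, in Fr\"ohlich's Hom-description [F], by $f$ at $p$ and by $1$ elsewhere. Thus $t_p(\Det a)$ is the class of the lattice which is $\Z_p[G]a$ at $p$ and $\Z_l[G]$ at every $l\neq p$.

Let $k=\overline\FF_p$ and let $W$ be its ring of Witt vectors. For a character $\ph$ of $G$, Definition \ref{resdef} gives a cycle class $\res_p(\F,\ph)\in A_*(Y_k)_\Q$. It is an explicit combination of fixed loci and Chern classes of their normal bundles. For a vector bundle $\E$ on $Y$ put
$$\Theta_p(\F,\E,\ph)=\deg\big(\ch(\E)\Td(Y)\cap\res_p(\F,\ph)\big),$$
where $\Td(Y)$ is the Todd class of the virtual tangent bundle of $Y/\Z$.

\begin{thm}\label{main}
Let $G$ be any finite group and $X\to Y$ a regular tame $G$-cover of any dimension. Then
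$$m_p(\ph)=\Theta_p(\F,\E,\ph)-\Theta_p(\OO_X,\E,\ph)$$
defines a $G_{\Q_p}$-invariant homomorphism $R_G\to\Z$, and in $\Cl(\Z[G])$
$$\chi^P(\pi^*\E)-\chi^P(\F\otimes\pi^*\E)=\sum_{p\in\Sigma}t_p(p^{m_p}).$$
\end{thm}

In two cases the resolvent class has a short description. A \emph{stratum} is either $X_W$ or a connected component of the fixed scheme $X_W^H$ of a subgroup $H\ne1$; the latter are called \emph{vertical}. Let $I_Z$ be the subgroup acting trivially on the stratum $Z$. Let $U_Z$ and $\eta_Z$ be the Brauer lifts to $\overline\Q$ of the representations of $I_Z$ on the fibres of the conormal bundle $N_Z^\vee$ and of $\F|_Z$. As we recall in Section 2, $I_Z$ acts on $U_Z$ as a reflection group. By Chevalley's theorem, if $V_\ph$ affords $\ph$, then
\begin{equation}\label{cov}
\Hom_{I_Z}(V_\ph,\ \eta_Z\otimes\Sym U_Z)
\end{equation}
is a free graded module of rank $\ph(1)$ over $(\Sym U_Z)^{I_Z}$. Let $n_i$ be the degrees of a homogeneous basis, and set
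$$s_a(Z)=\sum_{i=1}^{\ph(1)}\Big(n_i-\sum_{C\supseteq Z}d_C\Big)^a,\qquad r_p(\F,\ph)=\sum_y\frac{s_1(C_y)}{e_y}\,y .$$
Here $C$ runs over the components of $R$ on $X_W$, $y$ runs over those of the branch divisor on $Y_W$, and $C_y$ lies over $y$. For abelian $G$ and irreducible $\ph$, the divisor $r_p(\F,\ph)$ is the resolvent divisor of [CT].

\begin{thm}\label{explicit}
Write $r=r_p(\F,\ph)$.

\noindent i) If $G$ is abelian and $\ph$ is irreducible, then $\res_p(\F,\ph)=\sum_{n\ge1}(-r)^n/n!$.

\noindent ii) If $d=1$ and $G$ is arbitrary, then
$$\Theta_p(\F,\E,\ph)=\tfrac12\operatorname{rk}(\E)\big(Q+c_1(\omega_{Y/\Z})\cdot r\big)-c_1(\E)\cdot r,$$
where, with $x$ running over the zero-dimensional strata,
$$Q=\frac1{|G|}\Big(\sum_Cs_2(C)\,C^2+\sum_x\Big(s_2(x)-\sum_{C\ni x}s_2(C)\Big)\Big).$$
\end{thm}

When both cases apply, $Q=r^2$. Taking $\E=\OO_Y$ or $\E=\omega_{Y/\Z}^{1/2}$ and multiplying by $2$, we recover Theorems 1.7 and 1.8 of [CT].

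Recall that $D(\Z[G])$ consists of the classes which become trivial over a maximal order containing $\Z[G]$.

\begin{thm}\label{kernel}
For every finite group $G$ and every regular tame $G$-cover with $d=1$, the class $\delta(X/Y)$ lies in $D(\Z[G])$.
\end{thm}

Suppose next that $G$ is abelian and $d=1$. Let $y$ be a branch component of $Y$ over $p$, with field of constants $\FF_{q_y}$, and choose a geometric component $\bar y$ of $y$. The conormal character above $\bar y$ is an isomorphism from the inertia group $I_y$ onto $\mu_{e_y}(\FF_{q_y})$. Call its inverse $\iota_y$, and put
$$\gamma_y=-\sum_{b\in\FF_{q_y}^\times}\zeta_p^{\operatorname{Tr}b}\,\iota_y\big(b^{-(q_y-1)/e_y}\big),\qquad J_y=\prod_z\gamma_z^{\,y\cdot\bar z},$$
where $z$ runs over the branch components over $p$. We shall see that $J_y\in\Z[1/p][G]^\times$. For any unit $J$ of this ring and any subgroup $I$ of order prime to $p$, with idempotent $\ee_I=|I|^{-1}\sum_{g\in I}g$, define the generalised Swan class
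$$\Sw(I,J)=\sum_{l\,\mid\,|I|}t_l\big(\Det(\ee_IJ+1-\ee_I)\big).$$
A \emph{crossing} is a point $x$ where two branch components meet. Write $I_x$ for its inertia group and $Nx$ for the order of its residue field.

\begin{thm}\label{swan}
If $G$ is abelian and $d=1$, then
$$\delta(X/Y)=\sum_y\Sw(I_y,J_y)+\sum_x\Sw(I_x,Nx),$$
the sums being over all branch components and all crossings of $Y$. In particular $\delta(X/Y)=0$ if there are no crossings, as is always the case when $G$ is cyclic of prime power order.
\end{thm}

\begin{thm}\label{sharp}
Let $G$ be nilpotent of order prime to $6$. The equality $\chi^P(\OO_X)=\chi^P(\omega_{X/Y})$ holds for all regular tame $G$-covers with $d=1$ if and only if $G$ is cyclic of prime power order.
\end{thm}

\noindent{\bf Remarks.} {\bf 1.} Each counterexample is ramified over a single prime, which does not divide $|G|$. For abelian $G$ it therefore satisfies the hypotheses of [CT]. It is connected when $G$ is cyclic or of type $(l,l)$; the others are obtained by induction.

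{\bf 2.} Some condition at small primes is needed in Theorem \ref{sharp}, since $\Cl(\Z[G])=0$ for all $G$ of order $4$ or $6$. We do not classify the remaining groups.

\section{A fixed point formula}

Fix a prime $p$. Let $\xi$ be a class in the Grothendieck group of coherent $G$-sheaves killed by a power of $p$, on $X$ or on $X_W$. This group is generated by sheaves killed by $p$. Let $\Phi_\xi$ be the Brauer character of $\sum_i(-1)^iH^i(\xi)$, extended by zero to elements of order divisible by $p$.

\begin{lemma}\label{brauer}
For $\xi$ on $X$, the map $m:\ph\mapsto\langle\Phi_\xi,\ph\rangle$ is integer valued and $G_{\Q_p}$-invariant, and $\chi^P(\xi)=-t_p(p^m)$.
\end{lemma}

\begin{proof}
Let $\xi$ be a sheaf killed by $p$. By tameness, the \v Cech complex of $\pi_*\xi$ has cohomologically trivial terms [C], and these are projective over $\FF_p[G]$. It is therefore homotopy equivalent to a bounded complex of finitely generated projective $\FF_p[G]$-modules. So it suffices to treat a module $P/pP$, where $P=\Z_p[G]\epsilon$ for an idempotent $\epsilon$. Its Brauer character, extended by zero, is the character of $P$, and $m(\ph)=\dim\epsilon V_\ph$. For $a=1-\epsilon+p\epsilon$ we have $P/pP=\Z_p[G]/\Z_p[G]a$ and $\Det a=p^m$.
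\end{proof}

For the rest of this section, and in Sections 3 and 4.1, $X$ and $Y$ stand for $X_W$ and $Y_W$, which are again regular.

A subgroup $H$ fixing a closed point has order prime to $p$, so it acts linearly on a suitable regular system of parameters there. Hence $X^H$ is regular. It follows that a vertical stratum $Z$ is a smooth projective $k$-variety, that $i_Z:Z\to X$ is a regular embedding, and that $I_Z$ acts on $N_Z^\vee$ faithfully and without invariants. Since $Y$ is regular, Serre's theorem [Se], applied at a general closed point of $Z$, shows that $I_Z$ is generated by pseudo-reflections.

Let $\ch^{\rm loc}(\xi)\in A_*(X_k)_\Q$ be the localised Chern character of a finite locally free resolution of $\xi$, applied to $[X]$. The local Riemann--Roch theorem ([Fu], Chapter 18 and 20.1; see also [CPT], Section 3) states that
\begin{equation}\label{RR}
\Phi_\xi(1)=\deg\big(\Td(X)\cap\ch^{\rm loc}(\xi)\big).
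\end{equation}
For a $\langle g\rangle$-bundle on a variety fixed by $g$, let $\ch_g$ be the sum of the Chern characters of the eigenbundles, weighted by the Brauer lifts of the eigenvalues.

\begin{lemma}\label{lef}
For $g\ne1$, with $Z$ running over the components of $X^g$,
$$\Phi_\xi(g)=\sum_Z\int_Z\frac{\ch_g(Li_Z^*\xi)\,\Td(Z)}{\ch_g(\lambda_{-1}N_Z^\vee)} .$$
\end{lemma}

\begin{proof}
If $p$ divides the order of $g$, both sides vanish. Otherwise put $H=\langle g\rangle$. Both sides are defined on $G_0^H(X_k)$, and are linear over the representation ring of $H$ acting through evaluation at $g$. By the concentration theorem ([Th], Th\'eor\`eme 2.1), the map $G_0^H(X^g)\to G_0^H(X_k)$ becomes bijective on localising at the kernel of this evaluation. We may therefore take $\xi=i_{Z*}\mathcal V$ for a bundle $\mathcal V$ on one component $Z$. Then $Li_Z^*\xi=\mathcal V\otimes\lambda_{-1}N_Z^\vee$, and the formula is the Hirzebruch--Riemann--Roch theorem for the eigenbundles of $\mathcal V$.
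\end{proof}

\section{Resolvent classes}

Decompose $U_Z=\bigoplus_jU_{Z,j}$ into irreducibles. A pseudo-reflection moves exactly one summand, and each summand is moved by some pseudo-reflection. So the summands are pairwise non-isomorphic. Writing a bar for reduction to $k$, we obtain
$$N_Z^\vee=\bigoplus_j\overline U_{Z,j}\otimes L_{Z,j}^{-1}$$
with line bundles $L_{Z,j}$ on $Z$. Introduce a variable $c_{Z,j}$ for each summand, and put
$$P_Z=\overline\Q[[(c_{Z,j})_j]],\qquad \eu_Z=\prod_jc_{Z,j}^{\dim U_{Z,j}} .$$
In particular $P_X=\overline\Q$ and $\eu_X=1$. The ring $P_Z$ acts on $A_*(Z)_{\overline\Q}$ through $c_{Z,j}\mapsto c_1(L_{Z,j})$.

If $Z\subseteq Z'$, then $N_{Z'}^\vee|_Z$ is the sum of the non-trivial $I_{Z'}$-isotypic parts of $N^\vee_Z$. Thus $U_{Z',i}$ occurs exactly once in $U_Z$, say in $U_{Z,j}$, and $L_{Z',i}|_Z\simeq L_{Z,j}$. The rule $c_{Z',i}\mapsto c_{Z,j}$ defines transitive restriction maps $P_{Z'}\to P_Z$, compatible with Chern classes.

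For $u\in P_{Z'}$, let $(Z',u)\in\prod_ZP_Z$ be the family whose component at $Z$ is $(\eu_{Z'}u)|_Z$ if $Z\subseteq Z'$, and zero otherwise. Call a family $h$ \emph{admissible} if $h=\sum_Z(Z,u_Z)$ for some $u_Z\in P_Z$. The $u_Z$ are then determined recursively by
\begin{equation}\label{rec}
\eu_Zu_Z=h_Z-\sum_{Z'\supsetneq Z}(\eu_{Z'}u_{Z'})|_Z .
\end{equation}
For $\alpha\in A_*(X_k)_{\overline\Q}$ define, with sums over the vertical strata,
$$h\cdot\alpha=h_X\alpha+\sum_Zi_{Z*}(u_Z\cap i_Z^!\alpha),\qquad [h]=\sum_Zi_{Z*}(u_Z\cap[Z]).$$
We use $[h]$ only when $h_X=0$.

\begin{lemma}\label{ring}
The admissible families form a ring. If $h,h'$ are admissible and $h_X=0$, then $[h'h]=h'\cdot[h]$.
\end{lemma}

\begin{proof}
Let $Z_1,Z_2$ be vertical strata. The scheme $Z_1\cap Z_2$ is open and closed in the fixed scheme of $\langle I_{Z_1},I_{Z_2}\rangle$, so it is a disjoint union of strata $Z$. On each of them the surjection $N_{Z_1}^\vee|_Z\oplus N_{Z_2}^\vee|_Z\to N_Z^\vee$ respects the decomposition indexed by $j$. Hence $\mathrm{ex}_Z=(\eu_{Z_1}\eu_{Z_2})|_Z/\eu_Z$ is a monomial, and it represents the top Chern class of the excess bundle. Comparing components gives
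$$(Z_1,u_1)(Z_2,u_2)=\sum_Z\big(Z,\ \mathrm{ex}_Z\,u_1|_Z\,u_2|_Z\big).$$
The second assertion is now the excess intersection formula ([Fu], Theorem 6.3).
\end{proof}

Admissibility can be checked one degree at a time. So any power series in an admissible family without constant terms is admissible. We write $D$ also for the family $\sum_Cd_C(C,1)$; it acts as $c_1(\F)$.

The module (\ref{cov}) is multigraded, with one degree for each $U_{Z,j}$. Let $(n_{ij})_j$, for $1\le i\le\ph(1)$, be the multidegrees of a homogeneous basis, and put
$$h_Z(\F,\ph)=\sum_{i=1}^{\ph(1)}\exp\Big(D_Z-\sum_jn_{ij}c_{Z,j}\Big).$$
For $g\in G$ define a family $B(g)$ by $B_Z(g)=0$ if $g\notin I_Z$, and otherwise by
$$B_Z(g)=\prod_j\frac{(1-\exp(-c_{Z,j}))^{\dim U_{Z,j}}}{\det\big(1-g\exp(-c_{Z,j})\mid U_{Z,j}\big)} .$$
Let $B^\eta(g)$ be the family with components $\eta_Z(g)B_Z(g)$, and put $\tau=\sum_gB(g)$.

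\begin{prop}\label{molien}
The families $B(g)$, $B^\eta(g)$ and $h(\F,\ph)$ are admissible, and
$$\tau\,h(\F,\ph)=\exp(D)\sum_{g\in G}\ph(g^{-1})B^\eta(g).$$
\end{prop}

\begin{proof}
We have $B(1)=B^\eta(1)=1$. Let $g\neq1$ lie in $I_Z$, and let $Z'$ be the component of $X^g$ containing $Z$. The factors belonging to the eigenvalue $1$ cancel, so $B_Z(g)=B_{Z'}(g)|_Z$. Also $\eta_Z(g)=\eta_{Z'}(g)$. As $g$ has no eigenvalue $1$ on $U_{Z'}$, the series $B_{Z'}(g)$ is divisible by $\eu_{Z'}$. Thus $B(g)$ and $B^\eta(g)$ are sums of families $(Z',u)$ over the components $Z'$ of $X^g$. For later use, note that for $B(g)$ the series $u$ represents
\begin{equation}\label{Bg}
\Td(N_{Z'})^{-1}\ch_g(\lambda_{-1}N_{Z'}^\vee)^{-1}.
\end{equation}

The Hilbert series of (\ref{cov}) is $\sum_i\prod_jt_j^{n_{ij}}$ times that of the ring of invariants. Compute both series by Molien's formula and put $t_j=\exp(-c_{Z,j})$. This gives the stated identity at $Z$. Finally $\tau-1$ has no constant terms, so $\tau^{-1}$ is admissible. Hence so is $h(\F,\ph)$.
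\end{proof}

\begin{defn}\label{resdef}
The \emph{resolvent class} of $\F$ at $\ph$ is
$$\res_p(\F,\ph)=\frac1{|G|}\,\pi_*\big[h(\F,\ph)-\ph(1)\big].$$
\end{defn}

It is computed by the recursion (\ref{rec}), and so has rational coefficients.

\section{Representatives for the Euler characteristics}

\subsection{Comparison of Todd classes}

The virtual tangent bundle of a vertical stratum $Z$ over $W$ is $T_{Z/k}-1$. Hence $\Td(X)|_Z=\Td(Z)\Td(N_Z)$.

\begin{lemma}\label{todd}
If $\alpha\in A_*(X_k)_{\overline\Q}$ is $G$-invariant, then
$$\deg\big(\Td(X)\cap(\tau\cdot\alpha)\big)=\deg\big(\Td(Y)\cap\pi_*\alpha\big).$$
\end{lemma}

\begin{proof}
Since $\pi^*\pi_*=\sum_gg_*$, the class $\alpha$ is pulled back from $Y_k$. For a subvariety $V$ of $Y_k$, the class $\ch^{\rm loc}(\OO_V)$ is $[V]$ plus terms of lower dimension. So we may assume that $\alpha=\pi^*\ch^{\rm loc}(\mathcal G)=\ch^{\rm loc}(\xi)$, where $\mathcal G$ is a coherent sheaf on $Y_k$ and $\xi=\pi^*\mathcal G$.

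Resolve $\mathcal G$ on $Y$ and pull back. If $Z$ is a component of $X^g$ with $g\ne1$, then $g$ acts trivially on the restriction of this complex to $Z$. As the localised Chern character commutes with Gysin maps, $\ch_g(Li_Z^*\xi)\cap[Z]=i_Z^!\alpha$. By (\ref{RR}), Lemma \ref{lef} and (\ref{Bg}),
$$\Phi_\xi(g)=\deg\big(\Td(X)\cap(B(g)\cdot\alpha)\big)\qquad\text{for all }g\in G.$$
The left side of the lemma is therefore $|G|\langle\Phi_\xi,1\rangle$.

The \v Cech complex of $\pi_*\xi$ consists of projective $k[G]$-modules, and by tameness its invariants form the \v Cech complex of $\mathcal G$. Hence $\langle\Phi_\xi,1\rangle=\chi(Y_k,\mathcal G)$. By local Riemann--Roch on $Y$, the right side of the lemma is also $|G|\chi(Y_k,\mathcal G)$.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{explicit}}

Put $\F'=\OO_X(\min(D,0))$. Let $\xi$ be the part over $p$ of
$$\big([\F/\F']-[\OO_X/\F']\big)\otimes\pi^*\E .$$
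By Lemma \ref{brauer}, Theorem \ref{main} will follow once we show that $\langle\Phi_\xi,\ph\rangle=m_p(\ph)$. We may calculate over $W$.

We have $Li_Z^*\xi=([\F]-1)|_Z\otimes\pi^*\E|_Z$, and, by Lemma \ref{ring},
$$\ch^{\rm loc}(\xi)=\ch(\pi^*\E)\cap\sum_{n\ge1}D^n/n!=\ch(\pi^*\E)\cap[\exp(D)-1].$$
So (\ref{RR}), Lemma \ref{lef}, (\ref{Bg}) and Lemma \ref{ring} give, for every $g$,
$$\Phi_\xi(g)=\deg\big(\Td(X)\ch(\pi^*\E)\cap[\exp(D)B^\eta(g)-B(g)]\big).$$
Multiply by $\ph(g^{-1})$ and sum over $g$. By Proposition \ref{molien}, applied to $\F$ and to $\OO_X$, the family in square brackets becomes $\tau\,(h(\F,\ph)-h(\OO_X,\ph))$. The class
$$\alpha=\ch(\pi^*\E)\cap[h(\F,\ph)-h(\OO_X,\ph)]$$
is $G$-invariant. Lemmas \ref{ring} and \ref{todd} now yield
$$|G|\langle\Phi_\xi,\ph\rangle=\deg\big(\Td(X)\cap(\tau\cdot\alpha)\big)=\deg\big(\Td(Y)\cap\pi_*\alpha\big)=|G|\,m_p(\ph).$$
This proves Theorem \ref{main}.

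Write $\psi_C$ for the conormal character of $I_C$. If $G$ is abelian, then $I_Z=\prod I_C$, $U_Z=\bigoplus\psi_C$ and $\eta_Z=\prod\psi_C^{-d_C}$, each taken over $C\supseteq Z$. For irreducible $\ph$ the module (\ref{cov}) is thus the tensor product of those attached to the $C$. So $h(\F,\ph)=\exp(-\rho)$, where $\rho=\sum_Cs_1(C)\,(C,1)$. Since $[\rho]=\pi^*r$, Theorem \ref{explicit} i) follows.

Let $d=1$. The recursion (\ref{rec}) for $h(\F,\ph)-\ph(1)$ gives
$$u_C=-s_1(C)+\tfrac12s_2(C)\,c_C+\cdots .$$
At a point stratum $x$, set all the variables equal to $c$, so that $\eu_x=c^2$. Comparing coefficients of $c^2$ gives $2u_x(0)=s_2(x)-\sum_{C\ni x}s_2(C)$. Hence $\res_p(\F,\ph)$ is $-r$ plus a zero-cycle of degree $Q/2$. As $\Td(Y)=1-\frac12c_1(\omega_{Y/\Z})+\cdots$, this proves ii). \qed

\section{The class $\delta(X/Y)$ of a surface}

From now on $d=1$. Fix $p\in\Sigma$, and let $m_p$ refer to $\F=\omega_{X/Y}$ and $\E=\OO_Y$. Thus $\delta(X/Y)$ is the sum of the classes $-t_p(p^{m_p})$.

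Let $a\in\Z_{(p)}/\Z$ and $q=p^f$, with $(q-1)a=0$. Write $\{a\}\in[0,1)$ for the representative of $a$, and $[b]$ for the Teichm\"uller lift of $b$. The Gauss sum
$$\gs_q(a)=-\sum_{b\in\FF_q^\times}[b]^{-\{a\}(q-1)}\zeta_p^{\operatorname{Tr}b}$$
is a unit outside $p$. Let $\sigma\in G_\Q$ act on $\Z_{(p)}/\Z$ through the cyclotomic character, and suppose $\sigma\zeta_p=\zeta_p^c$. Then
\begin{equation}\label{gauss}
v_p(\gs_q(a))=\sum_{0\le i<f}\{p^ia\},\qquad
\sigma\gs_q(a)=[c]^{(p-1)v_p(\gs_q(\sigma a))}\,\gs_q(\sigma a).
\end{equation}
The first formula is Stickelberger's theorem ([Wa], Chapter 6). The second follows by a change of variable, since an integer is congruent modulo $p-1$ to the sum of its $p$-adic digits. For a product of Gauss sums, the root of unity in (\ref{gauss}) disappears whenever the total valuation is an integer; compare [We].

\subsection{Proof of Theorem \ref{kernel}}

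Work over $W$. We have $m_p(\ph)=\langle\Phi,\ph\rangle$, where $\Phi=\Phi_\xi$ for $\xi=\omega_{X/Y}/\OO_X$. For a root of unity $\alpha\ne1$ put $\kappa(\alpha)=\frac12-\frac1{1-\alpha}$, and put $\kappa(1)=0$. If $\psi$ is a linear character of order $e$, then
\begin{equation}\label{kappa}
\kappa\circ\psi=\sum_{0<n<e}\Big(\frac ne-\frac12\Big)\psi^n .
\end{equation}

\begin{lemma}\label{decomp}
We can write
$$\Phi=\Phi_0+\sum_in_i\Ind_{H_i}^G(\kappa\circ\psi_i),$$
where the $n_i$ are integers, $\psi_i$ is a linear character of a subgroup $H_i$ of order prime to $p$, and $\Phi_0(g)$ is a rational number depending only on the conjugacy class of $\langle g\rangle$. The formal sum $\sum_in_i(H_i,\psi_i)$ of conjugacy classes of pairs is invariant under $\psi\mapsto\psi^p$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lef}. By adjunction, $I_Z$ acts on $\omega_{X/Y}|_Z$ through $\det U_Z$. An isolated fixed point of $g$, with eigenvalues $\alpha$ and $\beta$, therefore contributes
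$$\frac{\alpha\beta-1}{(1-\alpha)(1-\beta)}=\kappa(\alpha)+\kappa(\beta).$$
A fixed curve $C$, with $\alpha=\psi_C(g)$, contributes
$$\int_C\frac{\alpha\exp(R)-1}{1-\alpha\exp(-C)}\Td(C)=-\chi(C,\OO_C)-\big(\tfrac12+\kappa(\alpha)\big)(R+C)\cdot C .$$
Let $S$ be the set of point strata. For $x\in S$ and $g\in I_x$, let $\kappa_x(g)$ be the sum of $\kappa$ over the two eigenvalues of $g$ on $U_x$. If $x$ lies on a curve $C\subseteq X^g$, this equals $\kappa(\psi_C(g))$. Extending functions by zero to $G$, we get
$$\Phi=\Phi_0+\sum_{x\in S}\kappa_x-\sum_Cb_C\,\kappa\circ\psi_C,\qquad b_C=(R+C)\cdot C+|S\cap C|,$$
with $\Phi_0$ as required.

Let $G_C$ be the stabiliser of $C$. The orbit of $C$ contributes $-b_C/[G_C:I_C]$ times $\Ind_{I_C}^G(\kappa\circ\psi_C)$. By adjunction,
$$b_C=\big(\deg\omega_C+|S\cap C|\big)-\deg(\pi^*\omega_{Y/\Z}|_C).$$
The group $G_C/I_C$ acts tamely on $C$, and freely outside $S$. By the Hurwitz formula its order divides the first term. It also divides the second, since $C\to Y$ factors through $C/G_C$. So the coefficient is an integer.

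The orbit of $x\in S$ contributes $\Ind_I^G\kappa_x$, where $I=I_x$. Let $I_0\subseteq I$ be the subgroup acting on $U_x$ by scalars, with character $\psi_0$. Let $\mathcal L$ be the finite set of lines $L\subset U_x$ whose stabiliser $I_L$ is larger than $I_0$, and let $\psi_L$ be the character of $I_L$ on $L$. A non-scalar element has exactly two eigenlines, so
$$\kappa_x=\sum_{L\in\mathcal L/I}\Ind_{I_L}^I(\kappa\circ\psi_L)+\frac{2-|\mathcal L|}{[I:I_0]}\Ind_{I_0}^I(\kappa\circ\psi_0).$$
The last coefficient is an integer, because $I/I_0$ acts freely on $\mathbf P^1(\mathbf C)\setminus\mathcal L$, whose Euler characteristic is $2-|\mathcal L|$.

Finally, the Frobenius automorphism of $W$ commutes with $G$, permutes the strata, preserves the integers above, and raises all eigenvalues to the $p$th power.
\end{proof}

Let $e_i$ be the order of $\psi_i$. For $a\in\Z_{(p)}/\Z$ put
$$\nu_\ph(a)=\sum_{i:\ e_ia=0}n_i\big\langle\ph|_{H_i},\psi_i^{e_i\{a\}}\big\rangle\in\Z .$$
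Then $\nu_\ph(pa)=\nu_\ph(a)$, and $\nu_{\sigma\ph}(\sigma a)=\nu_\ph(a)$ for $\sigma\in G_\Q$. By Lemma \ref{decomp} and (\ref{kappa}),
\begin{equation}\label{mw}
m_p(\ph)=w(\ph)+\sum_a\nu_\ph(a)\{a\},
\end{equation}
where $w(\ph)\in\Q$ is constant on Galois orbits. Adding the same formula for $\bar\ph$ gives
\begin{equation}\label{mm}
m_p(\ph)+m_p(\bar\ph)=2w(\ph)+\sum_{a\ne0}\nu_\ph(a).
\end{equation}
In particular $2w(\ph)\in\Z$.

We define a homomorphism $\beta:R_G\to\overline\Q^\times$ by its values on irreducible characters $\ph$. If $\ph$ is real valued, (\ref{mm}) shows that $m_p$ is constant on its Galois orbit, and we take $\beta(\ph)=p^{m_p(\ph)}$.

Suppose that $\ph$ is not real valued. If $w(\ph)\notin\Z$, then $p$ is odd by (\ref{mw}). In that case subtract $\frac12$ from $w$ and add $1$ to $\nu(\frac12)$, throughout the orbit of $\ph$. This preserves all the properties above, so we may assume $w(\ph)\in\Z$. Put
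$$\beta(\ph)=p^{w(\ph)}\prod_a\gs_{p^{f(a)}}(a)^{\nu_\ph(a)},$$
where $a$ runs over representatives of the orbits of multiplication by $p$, and $f(a)$ is the length of the orbit. By (\ref{gauss}) and (\ref{mw}), $v_p(\beta(\ph))=m_p(\ph)$. Since $m_p(\sigma\ph)-w(\ph)$ is an integer, (\ref{gauss}) also gives $\sigma\beta(\ph)=\beta(\sigma\ph)$.

Thus $\beta$ is $G_\Q$-equivariant and is totally positive on symplectic characters, so it represents the trivial class. Its values are units outside $p$, and $v_p\circ\beta=m_p$. Dividing by $\beta$, we obtain a unit valued representative of $t_p(p^{m_p})$. This class therefore lies in $D(\Z[G])$. \qed

\subsection{Proof of Theorem \ref{swan}}

Let $G$ be abelian, and let $G'$ be its prime-to-$p$ part, which contains the inertia groups over $p$. These act diagonally on suitable parameters. Hence the geometric branch components are smooth and meet transversally, and $I_x=I_y\times I_z$ at a crossing $x$ of $y$ and $z$. Write $\ee_y$ and $\ee_x$ for the idempotents of $I_y$ and $I_x$.

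Let $\ph$ be irreducible and put $r=r_p(\OO_X,\ph)$. If $\ph|_{I_y}=\psi_C^n$, with $C$ above $\bar y$ and $0\le n<e_y$, then $\bar y$ has coefficient $n/e_y$ in $r$, and $\ph(\gamma_y)=\gs_{q_y}(n/e_y)$. In particular $\gamma_y$ is a unit of $\Z[\zeta_p,1/p][G']$, and (\ref{gauss}) gives
$$v_p(\ph(J_y))=y\cdot r .$$
This number is an integer. Indeed, we may take $\ph$ of order prime to $p$. The $\ph$-eigensheaf of $\pi_*\OO_{X_W}$ is then a line bundle whose $|G'|$th power is $\OO(-|G'|r)$, as one sees in codimension one ([CT], Proposition 3.2). Its degree on $y$ is $-y\cdot r$. Now apply (\ref{gauss}) to those $\sigma$ which fix the roots of unity of order prime to $p$. They fix $J_y$, so $J_y\in\Z[1/p][G']^\times$.

Put $f=\sum_y(1-\ph(\ee_y))\,y$. Then $r_p(\omega_{X/Y},\ph)=r-f$. With $K=c_1(\omega_{Y/\Z})$, Theorem \ref{explicit} gives
\begin{align*}
m_p(\ph)={}&\tfrac12(f^2-K\cdot f)-f\cdot r\\
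={}&\sum_y(1-\ph(\ee_y))\Big(\frac{y^2-K\cdot y}2-v_p(\ph(J_y))\Big)\\
&+\sum_{x}v_p(Nx)(1-\ph(\ee_y))(1-\ph(\ee_z)),
\end{align*}
where in the last sum $y$ and $z$ are the components through $x$. The numbers $(y^2-K\cdot y)/2$ are integers by adjunction.

For $b\in\Q[G']^\times$ put $n_b(\ph)=v_p(\ph(b))$. Since $\Z_p[G']$ is a product of unramified valuation rings,
\begin{equation}\label{move}
t_p(p^{n_b})=t_p(\Det b)=-\sum_{l\ne p}t_l(\Det b).
\end{equation}
This vanishes if $b\in\Z[1/p][G']^\times$. We may thus discard from $m_p$ integer multiples of $1$, of $n_{J_y}$ and of $\ph\mapsto\ph(\ee_y)$. For the last of these take $b=1+g+\dots+g^{p-1}$, with $g$ a generator of $I_y$; its values at the non-trivial characters of $I_y$ are cyclotomic units. As $\ee_y\ee_z=\ee_x$, what remains is $n_b$ for
$$b=\prod_y(\ee_yJ_y+1-\ee_y)\prod_x(\ee_xNx+1-\ee_x).$$
The factor belonging to a subgroup $I$ is a unit of $\Z_l[G]$ when $l\nmid p|I|$. So (\ref{move}) gives the formula.

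We have $\ee_y\gamma_y=\ee_y$. If there are no crossings, then $\ee_yJ_y=\ee_y$ for all $y$, and $\delta(X/Y)=0$. A cyclic group of prime power order contains no direct product of two non-trivial subgroups, so it allows no crossings. \qed

\section{Covers with $\delta(X/Y)\neq0$}

\subsection{Labels and Jacobi sums}

Let $A$ be an abelian group whose exponent divides $p-1$, and fix a primitive root $b_0$ modulo $p$. Let $Y$ be a regular projective arithmetic surface whose reduced fibre at $p$ has strict normal crossings. Suppose given an $A$-torsor over $Y[1/p]$, and let $X$ be the normalisation of $Y$ in it. The \emph{label} of a component $y$ of the fibre is $g_y=\iota_y(b_0^{(p-1)/e_y})$. It generates $I_y$.

We use two consequences of Kummer theory and Abhyankar's lemma. First, if the two labels at each crossing generate subgroups with trivial intersection, then $X\to Y$ is a regular tame $A$-cover. Secondly, on pulling back the torsor along a dominant map $Y'\to Y$, a component $y'$ acquires the label $\prod_yg_y^{a_y}$, where $a_y$ is the multiplicity of $y'$ in the pullback of $y$. Singularities away from $p$ are harmless: we resolve them by Lipman's theorem [Li] and pull back the torsor.

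For $g\in A$ put $\gamma(g)=-\sum_{i=0}^{p-2}\zeta_p^{b_0^i}g^{-i}$. By the Davenport--Hasse relation,
$$J_y=\prod_z\gamma(g_z)^{y\cdot z}.$$

For an odd prime $m$ dividing $p-1$, consider the Jacobi sum
$$j_m=\gs_p(1/m)^2/\gs_p(2/m)\in\Z[\zeta_m].$$
Let $\sigma_a$ send $\zeta_m$ to $\zeta_m^a$. By (\ref{gauss}), $v_p(\sigma_aj_m)$ is $0$ for $0<a<m/2$ and is $1$ for $m/2<a<m$. We shall choose $p$ as the norm of an element $\varpi\in\Z[\zeta_m]$, and the embedding at $p$ so that $v_p(\varpi)=1$. By Chebotarev's theorem, $\varpi$ may be taken in any prescribed invertible residue class, with $p$ arbitrarily large. In a cyclotomic field, a unit divided by its complex conjugate is a root of unity. Hence
\begin{equation}\label{jac}
j_m/\bar j_m\in\mu_{2m}\,\varpi^{\vartheta},\qquad \vartheta=\sum_{m/2<a<m}\sigma_a^{-1}-\sum_{0<a<m/2}\sigma_a^{-1}.
\end{equation}

\subsection{Double covers of modular curves}

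Let $l\ge5$ be prime and let $G$ be a non-cyclic $l$-group. It contains a subgroup $A$ of type $(l,l)$ with an element $g_0\neq1$ that is central in $G$. For $a\in\Q_l[A]$ let $\Lambda(a)$ be the coefficient of $g_0$ minus that of $g_0^{-1}$.

\begin{lemma}\label{loglemma}
Let $a$ be a unit of the maximal order of $\Q_l[A]$. If $t_l(\Det a)=0$ in $\Cl(\Z[G])$, then $\Lambda(\log a)\in\Z_l$.
\end{lemma}

\begin{proof}
For a unit valued $f\in\Hom_{G_{\Q_l}}(R_G,\overline\Q_l^\times)$ write
$$\log f(\ph)-l^{-1}\log f(\Psi^l\ph)=\sum_cf_c\,\ph(c),$$
where $c$ runs over the conjugacy classes and $\Psi^l$ is the Adams operation. The integrality theorem for the group logarithm ([T2]; [O], Theorem 6.2) says that all $f_c$ lie in $\Z_l$ if $f\in\Det\Z_l[G]^\times$. If instead $f$ is $G_\Q$-equivariant with global units as values, then $f(\bar\ph)/f(\ph)$ is a root of unity, and so $f_c=f_{c^{-1}}$.

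By hypothesis $f=\Det a$ is a product of maps of these two kinds. Hence $f_{g_0}-f_{g_0^{-1}}\in\Z_l$. Since $A$ has exponent $l$, the Adams term affects only the coefficient of the identity. Since $g_0$ is central, $f_{g_0}-f_{g_0^{-1}}=\Lambda(\log a)$.
\end{proof}

\noindent{\bf Choice of $p$.} Put $\lambda=\zeta_l-1$. Choose $\varpi\in\Z[\zeta_l]$ of prime norm $p$, with $\varpi\equiv1$ mod $24$ and $\varpi\equiv1+\lambda^{l-2}$ mod $l$. Then $p\equiv1$ mod $24l$. We have $\sigma_a^{-1}\lambda^{l-2}\equiv a\lambda^{l-2}$ mod $l$, and $\log\varpi\equiv\lambda^{l-2}$ mod $l$ because $l\geq 5$. So (\ref{jac}) gives
\begin{equation}\label{logj}
\log(j_l/\bar j_l)\equiv-2\Big(\sum_{0<a<l/2}a\Big)\lambda^{l-2}\equiv\tfrac14\lambda^{l-2}\not\equiv0\pmod l .
\end{equation}

Let $g$ have order $l$, and let $\mathfrak a$ be the augmentation ideal of $\Z_l[\zeta_p][\langle g\rangle]$. Then $\gamma(g)\in1+\mathfrak a$ and $\mathfrak a^l=l\mathfrak a$. Therefore
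$$\log\gamma(g)=\sum_{\alpha\in\FF_l}\ell_\alpha g^\alpha$$
has integral coefficients. Put $\mu(\alpha)=\ell_\alpha-\ell_{-\alpha}$, an odd function of $\alpha$. Evaluate $2\log\gamma(g)-\log\gamma(g^2)$ at the character $g\mapsto\zeta=[b_0]^{(p-1)/l}$ and at its inverse, and subtract. This gives
$$\log(j_l/\bar j_l)=\sum_\alpha\big(2\mu(\alpha)-\mu(\alpha/2)\big)\zeta^\alpha .$$
By (\ref{logj}) we can fix $\alpha\in\FF_l^\times$ such that
\begin{equation}\label{alpha}
2\mu(\alpha)-\mu(\alpha/2)\not\equiv0\pmod l .
\end{equation}

\noindent{\bf The cover.} We use the following facts ([CPT], Theorems 4.2 and 4.3; [CT], 6.1). The modular curve $X_0(p)$ has a regular projective model $Y_0$ over $\Z$. Its fibre at $p$ is reduced, and consists of two projective lines $y_0,y_\infty$ meeting transversally at the $N=(p-1)/12$ supersingular geometric points. The subcover of $X_1(p)$ of degree $l$ is a torsor over $Y_0[1/p]$, totally ramified along $y_0$ and unramified along $y_\infty$.

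Take the product of this torsor with the constant one given by the subfield of degree $l$ of $\Q(\zeta_p)$, which is ramified along both lines. We obtain a torsor under a group of type $(l,l)$, in which the labels $u,v$ of $y_0,y_\infty$ form a basis. Identify this group with $A$ in such a way that $g_0=(uv)^\alpha$.

There is a supersingular $j$-invariant in $\FF_p$, and hence a rational crossing $x_0$. Let $s,t$ be local equations there for $y_0,y_\infty$, so that $(p)=(st)$. Embed $Y_0$ in a projective space. Poonen's Bertini theorem ([Po], Theorem 1.2) gives forms over $\FF_p$, of every large degree, with a prescribed restriction to a finite subscheme containing the crossings and with only simple zeros on the rest of the fibre. Choose one of even degree which is $s-t^2$ modulo $(s,t)^3$ at $x_0$ and is non-zero at the other crossings. Lift it to a form $F$ over $\Z$. Near $x_0$ we have $F=\epsilon_1s-\epsilon_2t^2$, with units $\epsilon_1,\epsilon_2$.

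Blow up $x_0$, with exceptional curve $E$. Then $E$ and the strict transforms of $y_0$ and of $F=0$ pass through one point, with distinct tangents. Blow up this point, with exceptional curve $E'$. On the resulting surface $Y_1$, the point $x_0$ has been replaced by the chain
$$y_0,\ E',\ E,\ y_\infty,\qquad\text{with labels}\qquad u,\ u^2v,\ uv,\ v .$$
Over $\Z_{(p)}$ the divisor of $F$ is $H+E+2E'$, where $H$ is horizontal, misses $E$, and meets the reduced fibre transversally at smooth points.

Let $Y$ be the normalisation of $Y_1$ in the double cover defined by $\sqrt F$, desingularised away from $p$. Over $\Z_{(p)}$ the map $Y\to Y_1$ is branched along the regular divisor $H\sqcup E$. So $Y$ is regular, and its reduced fibre at $p$ has strict normal crossings. The curve above $E$ has label $u^2v^2$, and the other labels are unchanged. The geometric crossings are as follows.
$$\begin{array}{c|c|c}
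\text{labels}&\text{number}&\text{coordinates }(\alpha_x,\beta_x)\text{ of }g_0\\ \hline
(u,\ v)&2(N-1)&(\alpha,\ \alpha)\\
(u,\ u^2v)&2&(-\alpha,\ \alpha)\\
(u^2v,\ u^2v^2)&1&(0,\ \alpha/2)\\
(u^2v^2,\ v)&1&(\alpha/2,\ 0)
\end{array}$$
Each pair of labels is a basis of $A$. We thus obtain a connected regular tame $A$-cover $X\to Y$.

\begin{prop}\label{lgroup}
The image of $\delta(X/Y)$ under induction to $\Cl(\Z[G])$ is not zero.
\end{prop}

\begin{proof}
By Theorem \ref{swan}, this image is $t_l(\Det a)$, where
$$\log a=\sum_y\ee_y\log J_y+\sum_x\ee_A\log Nx .$$
We have $\Lambda(\ee_A)=0$ and $\ee_y\log\gamma(g_y)=0$. If $g_y,g_z$ is a basis and $g_0=g_y^{\alpha_x}g_z^{\beta_x}$, then $\Lambda(\ee_y\log\gamma(g_z))=\mu(\beta_x)/l$. Summing over the geometric crossings gives
$$l\,\Lambda(\log a)=\sum_x\big(\mu(\alpha_x)+\mu(\beta_x)\big)=4(N-1)\mu(\alpha)+2\mu(\alpha/2).$$
Since $l$ divides $N$, this is congruent to $-2(2\mu(\alpha)-\mu(\alpha/2))$ modulo $l$. Now apply (\ref{alpha}) and Lemma \ref{loglemma}.
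\end{proof}

\subsection{Cyclic groups}

Let $G$ be cyclic of order $n$, where $n$ is prime to $6$ and has at least two prime factors. Let $l$ be the largest of them and $m$ another. Write $n=n_1n_2$, with $n_1$ the $l$-part of $n$. Put $\mathcal U=(\Z[\zeta_m]/l)^\times$, and regard $\mu_{2m}$ as a subgroup of $\mathcal U$.

\begin{lemma}\label{prime}
There is a prime $p>2n$, with $p\equiv1$ mod $n$, such that the image of $j_m/\bar j_m$ in $\mathcal U$ does not lie in $\mu_{2m}$.
\end{lemma}

\begin{proof}
We claim that $b^{2\vartheta}\notin\mu_{2m}$ for some $b\in\mathcal U$. As a module over $\Delta=\operatorname{Gal}(\Q(\zeta_m)/\Q)$, the group $\mathcal U$ is isomorphic to $\Z[\Delta]/(\sigma_l-l)$. The element $\sigma_3-3$ kills $\mu_{2m}$. If the claim fails, then
$$2(\sigma_3-3)\vartheta=(\sigma_l-l)\beta\qquad\text{for some }\beta\in\Z[\Delta].$$
All coefficients on the left have absolute value $4$ or $8$. So $\beta\ne0$, and a largest coefficient of $\beta$ produces one of absolute value at least $l-1$ on the right. This forces $l=7$ and $m=5$. In that case $\mathcal U$ is cyclic of order $2400$, and $\vartheta$ acts as $7+49-1-343=-288$. Then $\mathcal U^{2\vartheta}$ contains an element of order $25$, which proves the claim.

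Lift $b$ to a unit modulo $n_1$. Choose $\varpi$ of large prime norm $p$, with $\varpi\equiv b/\bar b$ mod $n_1$ and $\varpi\equiv1$ mod $n_2$. Then $p\equiv1$ mod $n$ and $\varpi^\vartheta\equiv b^{2\vartheta}$ mod $l$. The lemma follows from (\ref{jac}).
\end{proof}

Fix such a prime $p$. We construct fibres with prescribed multiplicities, in the manner of Winters [Wi]. Let $(a_i)$ and $(b_j)$ be sequences of $1$'s and $2$'s, with sums $2n_1$ and $2n_2$ respectively. On $\mathbf P^1\times\mathbf P^1$ over $\Z_{(p)}$ consider the function
$$F=\prod_i(s-i)^{n_2a_i}\prod_j(t-j)^{n_1b_j}.$$
It has poles of order $2n$ along the two lines at infinity, and the order of each zero divides $2n$. Along each section of indeterminacy, $F$ is therefore a unit times $(w_1/w_2^c)^{c'}$, in local coordinates $w_1,w_2$. Blowing up $c$ successive sections removes the indeterminacy and adds no component to the divisor of zeros.

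In the resulting smooth $\Z_{(p)}$-scheme, the divisor $F=p$ is flat and projective. Its special fibre is
$$\sum_in_2a_i\,y_i+\sum_jn_1b_j\,z_j ,$$
where each line $y_i$ meets each line $z_j$ once, transversally, and there are no other intersections. Near this fibre the equation expresses $p$ as a unit times a monomial in two local coordinates, so the divisor is regular. Extend it to a regular projective model $Y$ over $\Z$.

Pull back to $Y[1/p]$ the $G$-torsor given by the subfield of degree $n$ of $\Q(\zeta_p)$. For a fixed generator $g$ of $G$, the label of $y_i$ is $g^{n_2a_i}$, of order $n_1$. That of $z_j$ is $g^{n_1b_j}$, of order $n_2$. So we obtain a connected regular tame $G$-cover $X\to Y$.

\begin{prop}\label{cyclic}
Let each of $(a_i)$ and $(b_j)$ be either $(1,\dots,1)$ or $(2,1,\dots,1)$. At least one of these four covers has $\delta(X/Y)\ne0$.
\end{prop}

\begin{proof}
Let $\theta$ be the character of order $m$ with $\theta(g^{n_1})=[b_0]^{(p-1)/m}$, and let $\theta'$ be a character of order $l$. Then $\theta$ and $\theta\theta'$ define ring homomorphisms from the maximal order of $\Q_l[G]$ to $\Z[\zeta_{lm}]/(\zeta_l-1)=\Z[\zeta_m]/l$, and they agree on $\Z_l[G]$.

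Theorem \ref{swan} represents $\delta(X/Y)$ by a unit idele of the maximal order. Let $a$ be its component at $l$, and put $w=\theta(a)/(\theta\theta')(a)\in\mathcal U$. If $\delta(X/Y)=0$, then $a$ is a global unit of the maximal order times an element of $\Z_l[G]^\times$. In that case $w$ is the image of a unit of $\Z[\zeta_{lm}]$, and so $w/\bar w\in\mu_{2m}$.

The curves $z_j$ do not contribute to $a$, since $l\nmid n_2$. The crossings do not contribute to $w$, since $I_x=G$. Moreover $\theta(\ee_{y_i})=1$ and $(\theta\theta')(\ee_{y_i})=0$. Hence
$$w=\Pi^{M},\qquad \Pi=\theta(J_{y_i})=\prod_j\gs_p(b_j/m),$$
where $M$, the number of curves $y_i$, is $2n_1$ or $2n_1-1$.

Suppose that all four classes vanish. Comparing the two values of $M$, we find that $\Pi/\bar\Pi$ lies in $\mu_{2m}\subset\mathcal U$ for both choices of $(b_j)$. The quotient of the two values of $\Pi$ is $j_m$. This contradicts Lemma \ref{prime}.
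\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

If $G$ is cyclic of prime power order, the equality holds by Theorem \ref{swan}. For the other cyclic groups, Proposition \ref{cyclic} gives a counterexample.

If $G$ is not cyclic, it has a non-cyclic Sylow subgroup $G_l$, with $l\ge5$. Apply Proposition \ref{lgroup} to $G_l$, obtaining an $A$-cover $X\to Y$. The induced cover $(X\times G)/A\to Y$ is a regular tame $G$-cover, with class $\Ind_A^G\delta(X/Y)$. Since $G_l$ is a direct factor of $G$, induction from $\Cl(\Z[G_l])$ to $\Cl(\Z[G])$ is injective. So this class is not zero. \qed

\end{document}
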